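# Small embeddings of partial Steiner triple systems: a complexity dichotomy and Bryant's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant, De Vas Gunasekara and Horsley proved that it is NP-complete to decide whether a partial Steiner triple system of order $u$ has an embedding whose order lies in a prescribed set $F(u)$, provided these orders lie below $(2-\varepsilon)u$. They asked whether the same is true for the order $2u-1$. We show that this case is solvable in polynomial time. More generally, under a hardness hypothesis for SAT, we determine exactly which efficiently computable $F$ give an NP-complete problem. The main step is a proof of Bryant's conjecture on small embeddings for large $u$ and all orders from $(3/2+\varepsilon)u$ to $2u$. The constant $3/2$ is best possible.

## 1. Introduction

A *packing* of a graph is a set of edge-disjoint triangles in it. Its *leave* is the spanning subgraph of uncovered edges. A *decomposition* is a packing that covers every edge. A graph is *divisible* if its degrees are even and its number of edges is a multiple of 3.

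A *partial Steiner triple system* PSTS$(u)$ is a packing of $K_u$. An *embedding of order $v$* is a decomposition of $K_v\supseteq K_u$ that contains it. This requires $v$ to be *admissible*, that is, $v\equiv1,3\pmod 6$. If the leave is $L$, an embedding of order $u+w$ amounts to a decomposition of the join $L\vee K_w$. This join is divisible when $u+w$ is admissible.

Let $F$ assign to each $u$ a set $F(u)$ of admissible integers $v\ge u$. The problem $F$-EMBED asks whether a given PSTS$(u)$ has an embedding of some order in $F(u)$. We assume throughout that, in time polynomial in $u$, one can list $F(u)\cap[u,2u]$ and decide whether $F(u)$ has a larger element. Some such assumption is implicit in [4]. The members of $S\subseteq\mathbb N$ *occur polynomially often* if, for some polynomial $P$, every interval $[n,P(n)]$ meets $S$.

### Known results

Bryant and Horsley [5] proved that every PSTS$(u)$ has an embedding of every admissible order $v\ge2u+1$. Colbourn [7] proved that it is NP-complete to decide whether there is an embedding of some order at most $2u$. The best previous result for general $F$ is the following.

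**Theorem** (Bryant, De Vas Gunasekara and Horsley [4, Theorem 1]). *$F$-EMBED is NP-complete if, for some $\varepsilon>0$, the integers $u$ with $F(u)\neq\emptyset$ and $\max F(u)<(2-\varepsilon)u$ occur polynomially often.*

They asked whether the problem is NP-complete when the only permitted order is $2u-1$.

On the structural side, Bryant [3] showed that if $L$ has $u$ vertices and $L\vee K_w$ has a decomposition, then $L$ has a spanning subgraph $G$ such that

- **(B1)** $L-G$ has a decomposition;
- **(B2)** $e(G)\ge w(u+1-w)/2$;
- **(B3)** $\chi'(G)\le w$.

He conjectured that these conditions and divisibility are sufficient. Counterexamples, all with $w<u/2$, were given in [4].

Small embeddings have been constructed for special classes of systems. Horsley treated leaves with few edges and low maximum degree [11], and systems with at most about $u^2/50$ triples when $v\ge(8u+17)/5$ [10]. Nenadov, Sudakov and Wagner [12] also treated systems with few triples. Nash-Williams' conjecture, recently proved by Delcourt and Postle [8], requires minimum degree at least $3v/4$, whereas $L\vee K_w$ may have minimum degree below $v/2$.

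### New results

Define
$$
\kappa_F(u)=\begin{cases}
0&\text{if $F(u)$ is empty or has an element greater than $2u$},\\
u&\text{otherwise, if }\min F(u)+\max F(u)\le 3u,\\
2u+1-\max F(u)&\text{in the remaining case.}
\end{cases}
$$
Any proof that a problem in NP is not NP-complete needs a complexity assumption. We use the following one, and only in part (c) below.

**(H)** There is $\beta>0$ such that every deterministic algorithm for SAT has worst-case running time at least $2^{n^\beta}$ for all sufficiently large input lengths $n$.

**Theorem 1.**

(a) *$F$-EMBED can be solved deterministically in time $2^{O(\kappa_F(u)^2)}u^{O(1)}$. In particular, it is in P if $\kappa_F(u)=O(\sqrt{\log u})$.*

(b) *$F$-EMBED is NP-complete if, for some $\delta>0$, the integers $u$ with $\kappa_F(u)\ge u^\delta$ occur polynomially often.*

(c) *Under (H), the condition in (b) is also necessary for NP-completeness.*

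Part (b) contains the theorems of [4] and [7]. Replacing $\varepsilon u$ by $u^\delta$ uses the construction of [4]. The case $\min F(u)+\max F(u)\le3u$ needs a further reduction. For example, allowing the admissible orders in $[u+10,\,2u-100]$ gives an NP-complete problem, while allowing those in $[u+100,\,2u-10]$ gives a problem in P. Colbourn's problem also becomes polynomial once the orders below $u+4$ are excluded.

Parts (a) and (c) rest on the following theorem.

**Theorem 2.**

(a) *For every $\varepsilon>0$ there is $u_0$ with the following property. Let $u\ge u_0$ and $(1/2+\varepsilon)u\le w\le u$, and let $L$ be a graph on $u$ vertices with $L\vee K_w$ divisible. Then $L\vee K_w$ has a decomposition if and only if $L$ has a spanning subgraph $G$ satisfying (B1), (B2) and $\Delta(G)\le w$. In particular, Bryant's conjecture holds in this range.*

(b) *For every $\alpha\in(0,1/2)$ and every sufficiently large even $w$, there is a PSTS$(u)$ with $u=w/\alpha+O(1)$ whose leave is a counterexample to Bryant's conjecture for $w$.*

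Taking $w=u-1$ and $G=L$ answers the question of [4] in the negative, unless P = NP.

**Corollary 3.** *Let $u$ be sufficiently large and $2u-1$ admissible. A PSTS$(u)$ has an embedding of order $2u-1$ if and only if its leave has at least $u-1$ edges.*

### Tools

We use the edge-colouring theorems of Vizing and König, Hoeffding's inequality for independent sums and hypergeometric variables, and the Kővári–Sós–Turán bound $\mathrm{ex}(N,K_{3,4})=O(N^{5/3})$. We also use the theorem of Chetwynd and Hilton [6]: *a regular graph of even order $m$ and degree at least $6m/7$ has a 1-factorization.*

Path switching comes from the work of Andersen, Hilton and Mendelsohn [2] and of Bryant and Horsley [5]. Holding back some new points for a final stage is used by Horsley [10, 11], who holds back five; we hold back linearly many. The random bipartition in Lemma 7 follows Perković and Reed [13].

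We write $d_G(x,Y)$ for the number of neighbours of $x$ in $Y$.

## 2. Switching

Consider a packing of $G\vee K_T$ with leave $R$. A triangle has *type $i$* if it has $i$ vertices in $V(G)$. The type-2 triangles form a partial proper edge-colouring of $G$ with colours in $T$. For $x\in V(G)$, let $M(x)$ be the set of $R$-neighbours of $x$ in $T$. Both $R$ and $M$ always refer to the current packing.

We first recall why Bryant's conditions are necessary. In a decomposition of $L\vee K_w$, each of the $w$ new vertices lies in at most $w-1$ triangles of type 1, and hence in at least $(u+1-w)/2$ of type 2. So the edges of $L$ in type-2 triangles form a graph satisfying (B1)–(B3).

If $G$ has $u$ vertices and $k=u+1-w$, then $e(G\vee K_w)=e(G)-wk/2+3uw/2$. Thus, if $w\ge1$ and $G\vee K_w$ is divisible, then
$$
k\text{ is even},\qquad d_G(x)\equiv w\pmod 2\ \text{ for all }x,\qquad e(G)\equiv wk/2\pmod 3. \tag{1}
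$$

Fix distinct $a,b\in T$. Form an auxiliary graph on the other vertices, in which $yz$ is an *$a$-edge* if $ayz$ is in the packing and a *$b$-edge* if $byz$ is. This graph is a union of two matchings. Its vertices of degree one are precisely those adjacent in $R$ to exactly one of $a,b$. They are paired up by its nontrivial path components.

Interchanging $a$ and $b$ in the triangles along one such path gives another packing. We call this a *switch*. At each end $z$ of the path, the leave edge $za$ is replaced by $zb$ or vice versa, and the leave is otherwise unchanged. Switches preserve the set of covered edges of $G$, the number of triangles of each type, every $|M(x)|$, and $e(R[T])$.

Suppose $z\notin\{a,b\}$ and $za\in R$. To *move $z$ from $a$ to $b$* means to do nothing if $zb\in R$, and otherwise to switch the path ending at $z$. Afterwards:

- $zb\in R$;
- $b$ has lost at most one $R$-neighbour;
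- only leave edges incident with $a$ or $b$ have changed.

**Lemma 4.** *Suppose the degrees $d_R(c)$, $c\in T$, are even. Then switches can make them differ by at most 2. If their average is an even integer $d$ and $Y\subseteq V(G)$, then switches can make them all equal to $d$, with the numbers $d_R(c,Y)$ differing by at most 2.*

*Proof.* Given $a,b\in T$, give each end of an auxiliary path the sign $+1$ if it is adjacent in $R$ to $a$, and $-1$ otherwise. The signs sum to $d_R(a)-d_R(b)$. If this is at least 4, some path has two positive ends, and switching it decreases $\sum_c d_R(c)^2$. This proves the first claim. If the average is an even integer, the degrees are now equal.

When $d_R(a)=d_R(b)$, the paths can be partitioned into groups of one or two, each with sign sum zero. If $d_R(a,Y)-d_R(b,Y)\ge3$, then in some group the signs of the ends in $Y$ sum to 1 or 2. Switching this group preserves all degrees and decreases $\sum_c d_R(c,Y)^2$. ∎

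**Lemma 5.** *Let $N=|V(G)|+|T|$ be sufficiently large. After suitable switches we can add to the packing:*

(a) *a type-0 triangle, if $e(R[T])\ge N^{7/4}$;*

(b) *a type-1 triangle through a given $x\in V(G)$, if $e(R[T])\ge N^{7/4}$ and $|M(x)|\ge3$; and two such triangles if moreover $|M(x)|\ge4$;*

(c) *some type-1 triangle, if $e(R[T])\ge1$ and $\sum_x|M(x)|\ge N^{7/4}$.*

*Proof.* We prove (a) and (b) together. For (a), choose $x\in T$ with at least three neighbours in $R[T]$. Let $a_1,a_2,a_3$, and $a_4$ if two triangles are wanted, be distinct $R$-neighbours of $x$ in $T$. There is a $K_{3,4}$ in $R[T]$ avoiding $x$ and the $a_i$. Let $\{p_1,p_2,p_3\}$ be its smaller part.

Move $x$ from $a_1$ to $p_1$, and then from $a_2$ to $p_2$. Two vertices $q_1,q_2$ of the larger part are still adjacent to all three $p_i$. Move $x$ from $a_3$ to $q_1$. Now $xp_1q_1$ or $xp_2q_1$ is a triangle in $R$.

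If two triangles are wanted, do not add this one, but move $x$ from $a_4$ to $q_2$. Each of $q_1,q_2$ is adjacent to at least two of the $p_i$. If $R$ has a perfect matching between $\{p_1,p_2\}$ and $\{q_1,q_2\}$, we are done. Otherwise $q_1$ and $q_2$ lost the same neighbour, say $p_1$. Move $x$ from $p_1$ to $p_3$. Then $p_2$ is adjacent to both $q_i$ and $p_3$ to at least one, which gives the required matching.

For (c), let $a_1a_2$ be an edge of $R[T]$. The Kővári–Sós–Turán bound gives distinct $x_1,x_2,x_3\in V(G)$ with two common $R$-neighbours $b_1,b_2\in T\setminus\{a_1,a_2\}$. Move $a_2$ from $a_1$ to $b_1$, and then move $b_1$ from $a_2$ to $b_2$. Now $b_1b_2\in R$, and some $x_i$ is still adjacent to both ends. ∎

We use (b) in the following form. Provided $e(R[T])$ stays at least $N^{7/4}$, a value $|M(x)|\ne2$ can be lowered to any smaller nonnegative value of the same parity, without changing any other $|M(y)|$.

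## 3. Decomposing joins

Call a graph $G$ *$(w,\eta)$-loose* if $|V(G)|\le w/\eta$, $\Delta(G)\le w$, and there is a set $Y$ of at least $\eta w$ vertices such that

- every vertex in $Y$ has degree at most $(1-\eta)w$;
- every vertex outside $Y$ has at least $\eta w$ neighbours in $Y$.

**Theorem 6.** *Fix $\eta>0$ and let $w$ be sufficiently large. Let $G$ be a $(w,\eta)$-loose graph on $u$ vertices. If $G\vee K_w$ is divisible and $e(G)\ge w(u+1-w)/2$, then $G\vee K_w$ has a decomposition.*

We need two lemmas. The first colours $G$ and deals with the vertices missing exactly two colours, to which Lemma 5(b) does not apply.

**Lemma 7.** *Fix $\eta>0$, let $w$ be sufficiently large, and let $G$ be $(w,\eta)$-loose. Then $G\vee K_w$ has a packing consisting of type-2 triangles that cover $E(G)$, together with one type-1 triangle through each vertex of degree $w-2$ in $G$.*

*Proof.* Put $\rho=\lceil w^{2/3}\rceil$. By Hoeffding's inequality, there is a bipartition of $V(G)$ in which every vertex $x$ has at most $d_G(x)/2+\rho$ neighbours on each side, and every $x\notin Y$ has at least $\eta w/3$ neighbours in $Y$ on the opposite side.

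Split the colours into $T_1,T_2$ with $|T_1|=\lceil w/2\rceil+3\rho$. By Vizing's theorem, colour the edges inside the two sides from $T_1$, leaving at least $\rho$ colours of $T_1$ unused. Since $\binom\rho2\ge|V(G)|$, we can give each vertex of degree $w-2$ its own pair of unused colours and add the corresponding type-1 triangle.

We now work in $G\vee K_{T_1}$ and colour crossing edges until every vertex has at most $|T_2|$ uncoloured edges of $G$. Vertices in $Y$ already satisfy this, and other vertices exceed the bound by at most $5\rho$. Each step will colour an edge from a violating vertex to $Y$. So there are at most $5\rho|V(G)|=o(w^2)$ steps. Initially $|M(y)|\ge\eta w/2$ for all $y\in Y$. Hence, at all times, all but $o(w)$ vertices $y\in Y$ have $|M(y)|\ge\eta w/4$.

Let $x$ be a violating vertex. It has fewer than $d_G(x)-|T_2|$ coloured edges. Therefore $M(x)\neq\emptyset$, even if $d_G(x)=w-2$ and $x$ lies in a type-1 triangle. At most $5\rho$ crossing edges at $x$ have been coloured. So there are at least $\eta w/4$ vertices $y\in Y$ such that $xy$ is an uncoloured edge and $|M(y)|\ge\eta w/4$.

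As $(\eta w/4)^2>w$, two such vertices $y,y'$ share a colour $b\in M(y)\cap M(y')$. If $b\notin M(x)$, move $x$ from some $a\in M(x)$ to $b$. Then $xyb$ or $xy'b$ can be added, which completes the step.

At the end the uncoloured edges form a bipartite graph of maximum degree at most $|T_2|$. Colour them from $T_2$ by König's theorem. ∎

**Lemma 8.** *Fix $\eta>0$ and let $m$ be even and sufficiently large. Suppose that $H$ is $(m,\eta)$-loose, $H\vee K_m$ has even degrees, and $\sum_x(m-d_H(x))=m(m-1)$. Suppose also that $H$ has a set $A$ of at least $6m/7$ isolated vertices. Then $H\vee K_m$ has a decomposition.*

*Proof.* Let $T=V(K_m)$ and take the packing from Lemma 7. Every $|M(x)|$ is even and different from 2. The hypothesis on the degree sum gives $2e(R[T])=\sum_x|M(x)|$, and this identity persists when type-1 triangles are added. The vertices of $A$ contribute $|A|m$ to the sum. Hence Lemma 5(b) lets us make $M(x)$ empty for every $x\notin A$.

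The leave now consists of all edges between $A$ and $T$, together with $|A|m/2$ edges in $T$. Its degrees on $T$ are even and have average $2|A|$. By Lemma 4 we may assume that $R[T]$ is $|A|$-regular. It has a 1-factorization by [6]. Join each factor to its own vertex of $A$. ∎

### Proof of Theorem 6

We may assume $\eta\le1/10$. Put $U=V(G)$ and $k=u+1-w$. By (1), $k$ is even and $e(G)=wk/2+3t$ for an integer $t\ge0$.

Choose an even integer $m=\gamma w$ with $\eta^2/200\le\gamma\le\eta^2/100$. Split the $w$ new vertices into a set $B$ of size $m$ and a set $W'$ of size $w'=w-m$. We shall find a packing of $G\vee K_{W'}$ whose leave satisfies Lemma 8.

Let $A$ consist of $\lceil0.9m\rceil$ vertices of $Y$ of smallest degree in $G[Y]$, and put $Y'=Y\setminus A$. Since $|A|\le(\eta/100)\eta w$, we have
$$
e(G[Y'])\ge\Big(1-\frac{\eta}{50}\Big)e(G[Y]),\qquad d_G(x,Y')\ge\Big(1-\frac{\eta}{100}\Big)d_G(x,Y)\quad(x\notin Y). \tag{2}
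$$

**Step 1: splitting $G$.** We partition the edges of $G$ into spanning subgraphs $G_1,G_2$. Writing
$$\mu_1(x)=w'-d_{G_1}(x),\qquad \mu_2(x)=m-d_{G_2}(x),$$
we require:

- **(S1)** $e(G_2)=mk/2+h$, where $0\le h\le t$.
- **(S2)** For $x\notin Y$: $\mu_1(x),\mu_2(x)\ge0$, $\ \mu_2(x)\le\mu_1(x)+2w^{2/3}$, and $d_{G_2}(x,Y)\ge\eta m/2$.
- **(S3)** The vertices of $A$ are isolated in $G_2$, and $\mu_2(y)\ge\eta m/2$ for all $y\in Y$.

By Lemma 7, $G$ has a proper $w$-edge-colouring. By exchanging colours on alternating paths, we may assume that the class sizes differ by at most one. Each class then has at least $k/2$ edges.

Let $G^*$ be the union of $m$ classes chosen uniformly at random. The variable $h=e(G^*)-mk/2$ is nonnegative with mean $3\gamma t$. By Markov's inequality, the conditions
$$h\le t,\qquad e(G^*[Y])\le(1+\eta/10)\,\gamma\, e(G[Y])$$
fail with probabilities at most $3\gamma$ and $1/(1+\eta/10)\le1-\eta/11$, respectively. By Hoeffding's inequality, with probability $1-o(1)$ every $x$ satisfies
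$$|d_{G^*}(x)-\gamma d_G(x)|\le w^{2/3},\qquad |d_{G^*}(x,Y)-\gamma d_G(x,Y)|\le w^{2/3}.$$
Since $3\gamma<\eta/11$, we can fix $G^*$ with all these properties.

Form $G_2$ as follows, making the random choices uniformly and independently.

- Keep the edges of $G^*$ with both ends outside $Y$.
- For each $x\notin Y$, choose $d_{G^*}(x,Y)$ edges of $G$ from $x$ to $Y'$.
- Choose $e(G^*[Y])$ edges of $G[Y']$.

By (2), each choice takes a proportion at most $(1+\eta/4)\gamma<1$ of the available edges. Put $G_1=G-G_2$.

We have $e(G_2)=e(G^*)$, which gives (S1). For $x\notin Y$, both the degree of $x$ and its degree into $Y$ are the same in $G_2$ as in $G^*$. The graphs $G^*$ and $G-G^*$ are unions of $m$ and $w'$ matchings, so $\mu_1(x),\mu_2(x)\ge0$. With $D=w-d_G(x)$, we also have $\mu_2(x)\le\gamma D+w^{2/3}$ and $\mu_1(x)\ge(1-\gamma)D-w^{2/3}$. Together with $d_{G^*}(x,Y)\ge\eta m-w^{2/3}$, this gives (S2).

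For $y\in Y'$, the degree $d_{G_2}(y)$ is a sum of independent indicators and one hypergeometric variable. Its mean is at most $(1+\eta/4)(1-\eta)m\le(1-3\eta/4)m$. So (S3) holds with probability $1-o(1)$. Fix such a $G_2$.

For $y\in Y$ we have $\mu_1(y)\ge\eta w-m\ge\eta w/2\ge m$. For $x\notin Y$ we have $d_{G_1}(x,Y)\ge\eta w-m\ge\eta w/2$. Hence $G_1$ is $(w',\eta/2)$-loose. By (1), $\mu_1(x)\equiv\mu_2(x)\pmod2$ for all $x$.

**Step 2: packing $G_1\vee K_{W'}$.** Start with the packing given by Lemma 7. It covers $G_1$ and has $|M(x)|=\mu_1(x)$, except that $M(x)=\emptyset$ when $\mu_1(x)=2$. We shall add triangles of types 0 and 1. At any time, let $n_0$ be the number of type-0 triangles, and put
$$\sigma=\sum_{x\in U}\big(\mu_2(x)-|M(x)|\big).$$
From (S1) and $u-k=w-1$ we get
$$\sum_x\mu_1(x)=w'(w-1)-6t+2h,\qquad \sum_x\mu_2(x)=m(w-1)-2h.$$
A vertex $x$ lies in $(\mu_1(x)-|M(x)|)/2$ type-1 triangles. So $2e(R[W'])=w'(w'-1)-6n_0-\sum_x(\mu_1(x)-|M(x)|)$, which simplifies to
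$$
2e(R[W'])=2h+\big(m(m-1)-\sigma\big)+6(t-h-n_0). \tag{3}
$$

Put $s=2\lfloor\eta\gamma m/200\rfloor$, so that $su\le m^2/100$. Define targets
$$
\ell(x)=\begin{cases}
0&\text{if }x\in A\text{ or }\mu_1(x)=2,\\
\mu_2(x)-s&\text{if }x\in Y',\\
\min(\mu_1(x),\mu_2(x))&\text{otherwise.}
\end{cases}
$$
Then $0\le\ell(x)\le\min(\mu_1(x),\mu_2(x))$ and $\ell(x)\equiv\mu_1(x)\pmod2$. By (S2),
$$\sum_x(\mu_2(x)-\ell(x))\le|A|m+su+(2w^{2/3}+2)u\le0.92m^2.$$
So, as long as $n_0\le t-h$ and $|M(x)|\ge\ell(x)$ for all $x$, equation (3) gives $e(R[W'])\ge0.03m^2$. By Lemma 5(a) and (b), we can therefore reach $n_0=t-h$ and $|M(x)|=\ell(x)$ for all $x$.

From now on every term of $\sigma$ is nonnegative. While $\sigma\le m(m-1)$, (S3) gives
$$
\sum_{y\in Y}|M(y)|\ \ge\ \sum_{y\in Y}\mu_2(y)-m^2\ \ge\ \eta^2mw/3. \tag{4}
$$
While $\sigma<m(m-1)$, equation (3) shows that $R[W']$ has an edge. So Lemma 5(c) lets us add type-1 triangles until $e(R[W'])=h$ and $\sigma=m(m-1)$. At that point
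$$\sum_{c\in W'}d_R(c)=2h+\sum_x\mu_2(x)-m(m-1)=mw'.$$
These degrees are even, because $u+w'-1$ is even. By Lemma 4 and (4), we may assume that every $c\in W'$ has $d_R(c)=m$ and $d_R(c,Y)\ge\eta^2m/4$.

**Step 3: finishing.** Let $H=G_2\cup R$, a graph on $U\cup W'$. The edges of $G\vee K_w$ not yet covered form exactly $H\vee K_B$, which therefore has even degrees.

The quantity $m-d_H(x)$ equals $\mu_2(x)-|M(x)|\ge0$ for $x\in U$, and it is zero on $W'$. Its sum is $\sigma=m(m-1)$. The vertices of $A$ are isolated in $H$. Every vertex of $Y$ has degree at most $m-s$, and every other vertex has at least $\eta^2m/4$ neighbours in $Y$. Also $|V(H)|\le2w/\eta$.

Thus $H$ is $(m,\eta^3/10^5)$-loose, and Lemma 8 decomposes $H\vee K_B$. ∎

## 4. Proof of Theorem 2

**(a)** Necessity was shown in Section 2. For sufficiency, put $k=u+1-w$ and $\eta=\varepsilon/3$, where we may assume $\varepsilon\le1/2$. For large $u$ we have $k\le(1-3\eta)w$.

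Choose $G$ with as few edges as possible subject to (B1), (B2) and $\Delta(G)\le w$. Then $G\vee K_w$ is divisible. By (1) and minimality, either $e(G)=wk/2$ or $G$ is triangle-free. Let $X$ be the set of vertices of degree greater than $(1-\eta)w$, and let $Y=V(G)\setminus X$.

If $e(G)=wk/2$, then $|X|\le k/(1-\eta)\le(1-2\eta)w$. If $G$ is triangle-free, adjacent vertices have degree sum at most $u<(2-3\eta)w$, so $X$ is independent. In both cases every vertex of $X$ has at least $\eta w$ neighbours in $Y$. It follows that $|Y|\ge\eta w$, this being trivial if $X$ is empty.

So $G$ is $(w,\eta)$-loose. Theorem 6 decomposes $G\vee K_w$, and (B1) covers the remaining edges.

**(b)** By [4, Lemma 10], for even $w\ge4$ there is a $w$-edge-colourable graph $L_1$ on $w+2$ vertices in which two vertices have degree $w-2$ and all others have degree $w$. We use the obstruction of [4], but control the order of the system.

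Choose $u=w/\alpha+O(1)$ with $u+w$ admissible. Let $T$ be a set of $n=u-w-2$ further vertices. Then $n$ is odd and $n-w=\Theta(w)$. Put
$$f=w(u+1-w)/2-e(L_1)=w(n-w+1)/2+2=\Theta(w^2).$$

We pack $K_u-L_1=\overline{L_1}\vee K_T$, a graph with even degrees. First cover $\overline{L_1}$, whose degrees are 1 and 3, by type-2 triangles. Then make every $M(x)$ empty by Lemma 5(b). This is possible because at least $n(n-w-3)/2>f$ edges of $K_T$ remain uncovered throughout.

We now have a PSTS$(u)$ with leave $L_1\cup R[T]$, so $e(R[T])\equiv f\pmod3$ by (1). Add type-0 triangles by Lemma 5(a) until $e(R[T])=f$. As $2f/n\le w-3$ for large $w$, Lemma 4 lets us assume $\Delta(R[T])\le w-1$. By Vizing's theorem, the leave $L=L_1\cup R[T]$ satisfies (B1)–(B3) with $G=L$, and (B2) holds with equality.

By the count in Section 2, a decomposition of $L\vee K_w$ would put every edge of $L$ in a type-2 triangle. Each colour misses an even number of vertices of $L_1$. So the two vertices of $L_1$ of degree $w-2$ miss the same two colours $a,b$. Each of them must then form a triangle with the edge $ab$, which is impossible. ∎

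## 5. Proof of Theorem 1

### 5.1 The algorithm

If $\kappa_F(u)=0$, the answer is immediate, using [5]. Otherwise put $w=\max F(u)-u$ and $k=u+1-w$, and let $L$ be the leave of the input.

An embedding of order $v$ can be tested for in time $2^{O(v^2)}$ by dynamic programming over sets of edges. This suffices if $\kappa_F(u)=u$, if $u$ is bounded, or if $w\le7k$, since in the last case $u+w\le15k$. So assume that $\min F(u)+\max F(u)>3u$, that $w>7k$, and that $u$ is large enough for Theorem 2(a) with $\varepsilon=1/4$. Then $\kappa_F(u)=k$.

Every order $u+w_1\in F(u)$ has $k\le w_1\le w$. By concavity, $w_1(u+1-w_1)\ge wk$. So a graph satisfying (B1)–(B3) for $w_1$ also satisfies them for $w$. By Theorem 2(a), it is enough to test the order $u+w$.

Put $t=(e(L)-wk/2)/3$, and reject if $t<0$. Let $X=\{x:d_L(x)>w\}$. Give each $x\in X$ the *demand* $r(x)=(d_L(x)-w)/2<k/2$. By Theorem 2(a), we must decide whether $L$ has a packing of at most $t$ triangles in which each $x\in X$ lies in at least $r(x)$ triangles.

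**Case $|X|\ge2k$.** We claim that the answer is yes. Greedily add triangles through vertices with unmet demand for as long as possible. At most $|X|k/2$ triangles are added.

Suppose that some demand is still unmet, at $x$ say. In the leave, the neighbourhood of $x$ is an independent set of more than $w$ vertices, so it omits fewer than $k$ vertices. It therefore contains at least $|X|/2$ vertices of $X$. Each of these has leave degree less than $k$, and so lies in more than $(w-k)/2>3k$ triangles. This requires more than $|X|k/2$ triangles, a contradiction.

So all demands are met. The number of uncovered edges is at least $|X|(w-3k)/2\ge k(w-3k)\ge wk/2$, so at most $t$ triangles were used.

**Case $|X|<2k$.** The total demand is less than $k^2$, so we need only consider packings of at most $q=\min(t,k^2)$ triangles. We use colour-coding [1]. In time $2^{O(q)}u^{O(1)}$ one can construct a family of labellings $E(L)\to\{1,\dots,3q\}$ such that every set of at most $3q$ edges is labelled injectively by some member. (The case $q=0$ is trivial.)

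For each labelling, search the states consisting of a set of used labels and a vector of remaining demands. A transition adds a triangle whose edges have three distinct unused labels. Any sequence of transitions gives a packing of at most $q$ triangles, and every such packing arises for some labelling. Accept if the demands can all be reduced to zero. There are at most $2^{3q}k^{2k}=2^{O(k^2)}$ states, which proves (a). ∎

### 5.2 A polynomial-time construction

The decompositions in the next lemma are known to exist by [10]. For the reductions we need to find them efficiently.

**Lemma 10.** *Let $J$ be a graph and let $p\ge7|V(J)|$ exceed a suitable absolute constant. If $K_p-J$ is divisible, a decomposition of it can be found in time polynomial in $p$.*

*Proof.* The proofs of Lemmas 4 and 5 give polynomial-time algorithms, as do the usual proofs of Vizing's and König's theorems.

Write $p=2u+1$. Split the vertices into $U$ and $W$, of sizes $u$ and $u+1$. Take disjoint $U_1,U_2,U_3\subseteq U$ of size $\lfloor u/3\rfloor$, with $V(J)\subseteq U_1$. Cover the edges between these three sets using a Latin square. Put each of the at most two remaining vertices of $U$ in $\lfloor u/10\rfloor$ triangles, using a matching in $U_2$ for one and in $U_3$ for the other. The uncovered part $G$ of $K_U-J$ has $\Delta(G)\le0.8u+1$. By (1), $e(G)=3t$ for an integer $t$.

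Split $W=W'\cup B$ with $|B|=m=2\lfloor u/40\rfloor$, and colour $G$ from $W'$ by Vizing's theorem. In this packing of $G\vee K_{W'}$, each $|M(x)|$ is even and at least $m$. Identity (3) holds with $k=h=0$, $G_2$ empty and $\mu_2\equiv m$.

By Lemma 5(a) and (b), add $t$ type-0 triangles and lower every $|M(x)|$ to $m$. Throughout this, $\sigma\le0$, so $e(R[W'])\ge\binom m2$. Then cover the rest of $K_{W'}$ by Lemma 5(c). Throughout this, $\sum_x|M(x)|\ge m|W'|$, with equality at the end. By Lemma 4, make every leave degree in $W'$ equal to $m$.

The leave $H$ is now bipartite between $U$ and $W'$, with maximum degree $m$. Colour it from $B$ by König's theorem. This gives a packing of $H\vee K_B$ that covers $H$ and all edges at $W'$, and in which every triangle has exactly one vertex in $U$. In any such packing, each vertex of $B$ has equally many leave neighbours in $U$ and in $B$.

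Suppose the leave has an edge. Then there are $x\in U$, distinct $a,c\in M(x)$, and a leave edge $cb$ in $B$. If $b\notin M(x)$, move $x$ from $a$ to $b$. The switched path starts at $x$ with a $b$-edge and alternates between $U$ and $W$, so it enters $W$ only along $b$-edges. Since $c$ has no $b$-edge, the path avoids $c$. In either case we can add the triangle $xbc$. Repeat until all edges are covered. ∎

### 5.3 Hardness

The problem is in NP, because orders above $2u$ need no certificate by [5]. We reduce from 3-edge-colourability of cubic graphs, which is NP-complete [9].

Let $Q$ be a cubic graph of sufficiently large order $n$, and put $J=\overline{K_3}\vee Q$. Then $J$ is divisible and has $9n/2$ edges. It has a decomposition if and only if $Q$ is 3-edge-colourable [4, Lemma 4].

Find the least $u\ge\max(n^{11},n^{2/\delta})$ with $\kappa_F(u)\ge n^2$. By hypothesis it exists and is polynomially bounded in $n$. Put $k=2u+1-\max F(u)$.

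**Case 1: $k\ge n^2$.** Put $v=\max F(u)$. By [4, Lemma 3], if $n\ge74$, $u\ge4n+43$ and $u\le v\le2u-2n-13$ with $v$ admissible, then there is a PSTS$(u)$ with the following properties. It has no embedding of order less than $v$, and it has one of order $v$ if and only if $Q$ is 3-edge-colourable. These hypotheses hold here.

It remains to construct that system. Let $u'$ be the largest integer with $u'\le\min(u,(2v+n+1)/3)$ and $u'\equiv v\pmod6$. In [4, Lemmas 6 and 7], the triples are the union of arbitrary decompositions of the divisible graphs $K_{2u'-v}-J$ and $K_{v-u'+n+1}-K_{n+1}$, placed on specified vertex sets. Their orders satisfy
$$v-u'+n+1\ \ge\ 2u'-v\ \ge\ \min(2u-v,\,v/3)-12\ \ge\ n^2-13.$$
So Lemma 10 constructs both in polynomial time.

**Case 2: $k<n^2$.** Since $\kappa_F(u)>k$, we have $\min F(u)+\max F(u)\le3u$. Put $v=\min F(u)$ and $w=v-u$. Then $w<k<n^2$.

By Lemma 10, construct a PSTS$(v)$, say $\mathcal P$, whose leave has edge set $E(J)$. We shall delete $w$ points $c_1,\dots,c_w$ together with all triples through them. Let $L_i$ be the leave after $i$ deletions. It consists of $J$ and $i$ matchings, where the $j$th matching comes from the triples through $c_j$.

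Let $S_i$ consist of $c_1,\dots,c_i$ and all vertices within distance two of $V(J)$ in $L_i$. Then
$$|S_i|\le w+(n+3)(1+w+w^2)\le2n^5.$$
Choose $c_{i+1}$ outside $S_i$ and in no triple of $\mathcal P$ with two points of $S_i$. This excludes at most $4n^{10}<v$ points, so the choice is possible.

The result is a PSTS$(u)$ with leave $L=L_w$. No triple of $\mathcal P$ consists of two deleted points and a third point that is deleted or lies in $V(J)$. Hence
$$
e(L)=\frac{w(u+1-w)}2+\frac{9n}2,\qquad d_L(x)=d_J(x)+w\quad(x\in V(J)). \tag{5}
$$

Moreover, every triangle of $L$ that meets $V(J)$ lies in $J$. To see this, suppose such a triangle uses a matching edge, and let $i$ be the largest index of a matching it uses. It has exactly one edge from that matching, and its other two edges lie in $L_{i-1}$. So all three vertices lie in $S_{i-1}$, contrary to the choice of $c_i$.

If $Q$ is 3-edge-colourable, then $\mathcal P$ can be completed, which gives an embedding of order $v\in F(u)$.

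Conversely, suppose there is an embedding of order $u+w_1\in F(u)$. If $w_1>w$, then $w+1\le w_1\le u+1-k\le u-w$. So (B2) and concavity give
$$e(L)\ge\frac{(w+1)(u-w)}2=\frac{w(u+1-w)}2+\frac{u-2w}2,$$
contradicting (5). Thus $w_1=w$.

Take $G$ satisfying (B1) and (B3). By (5), each $x\in V(J)$ has at least $d_J(x)$ edges in $L-G$. The triangles covering them lie in $J$, so these are exactly the edges of $J$ at $x$. Hence $J$ has a decomposition, and $Q$ is 3-edge-colourable. This proves (b). ∎

### 5.4 The converse

Suppose that $F$-EMBED is NP-complete. Then, for some integer $c\ge1$, a polynomial-time many-one reduction maps SAT instances of length $n\ge2$ to systems of order at most $n^c$. Take $\beta$ from (H), fix an integer $j>2/\beta$, and put $\delta=1/(cj)$.

If the condition in (b) fails, there are infinitely many $N$ such that $\kappa_F(u)<u^\delta$ for every $u\in[N,N^{cj}]$. Since always $\kappa_F(u)\le u$, it follows that $\kappa_F(u)\le N$ for every $u\le N^{cj}$. By (a), the reduction then solves all SAT instances of length $n=N^j$ in time $2^{O(n^{2/j})}$. This holds for infinitely many $n$, contradicting (H). ∎
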